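\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\half}{{1/2}}
\newcommand{\DF}{\mathsf{DF}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\mm}{\mathbf{m}}

\title{Completeness for De Finettian Logics,\\ One Variable at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent \'Egr\'e, Rossi and Sprenger single out two trivalent logics of indicative conditionals, $\DF/\TT$ and $\CC/\TT$. Their main completeness theorem says that every three-sided sequent, finite or infinite, has either a cut-free derivation or a countermodel. We prove it by one recursive definition and one induction on formulae. The value of each variable is read off the point at which an underivable sequent becomes derivable, so no search tree, maximal set or compactness theorem is needed. One rule of the original calculi has to be corrected, since the theorem is false for the rule as printed. We also give short proofs of the accompanying results on validity, tableaux and algebraic semantics, the last with a corrected set of designated values.
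\end{abstract}

\section{Introduction}

A bet on $C$ conditional on $A$ can be won, lost, or called off. De Finetti (1936) built a truth table for ``if $A$, then $C$'' on these three outcomes, and Cooper (1968) and Cantwell (2008) proposed a variant that treats indeterminate antecedents differently. \'Egr\'e, Rossi and Sprenger (2019, 2021; henceforth ERS) argue that both tables are best paired with validity as preservation of non-falsity. They then axiomatize the resulting logics, $\DF/\TT$ and $\CC/\TT$. The strongest of their completeness theorems, from which they also derive algebraic completeness, concerns \emph{three-sided sequents}: each such sequent is either derivable or has a countermodel, and never both. The calculi have no cut rule, and the sequents may be infinite.

Three strategies are available for theorems of this kind. The first, due to Sch\"utte (1956), applies the rules backwards and extracts a countermodel from an open branch of the search tree. This is the route of ERS, who follow Baaz, Ferm\"uller and Zach (1994) and Ripley (2012).\footnote{The general theory of many-sided calculi goes back to Rousseau (1967), among others. Panti (1995, \S2.2.1) gives a survey.} A second strategy treats finite sequents by inverting the rules, and reaches infinite ones through a compactness theorem. A third, in the tradition of Lindenbaum, extends an underivable sequent to a maximal one (see B\'eziau 2001 and, for many-sided sequents, Trafford 2014). Each of them contains a passage to the limit that needs its own justification.

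This paper does without that passage. Given an underivable sequent, we add a variable to its three sides, one side after the other. At the end we have an axiom, so one of the additions turns an underivable sequent into a derivable one. The side on which this happens gives the value of the variable. We withdraw that last addition and go on to the next variable. An induction in the style of Kalm\'ar (1935) shows that these values form a countermodel. Since a formula contains only finitely many variables, a finite stage of the construction always suffices.

Section~\ref{S:sem} fixes the semantics and recalls why these two logics were selected. Section~\ref{S:seq} proves the main result, Theorem~\ref{T:main}, using nothing beyond the truth tables and the rules. Sections~\ref{S:tab} and~\ref{S:alg} cover tableaux and algebras, and Section~\ref{S:comp} compares the proof with its predecessors. Two definitions of ERS need correction, and in each case we show by a counterexample that a change is unavoidable.\footnote{These corrections (Fact~\ref{F:misprint} and Section~\ref{S:alg}) refer to the text of Part~II contained in the arXiv source. We make no claim about the wording of the journal version.}

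\section{Evaluations and Validity}\label{S:sem}

Formulae are built from the variables $p_0,p_1,\dots$ with $\neg$, $\wedge$ and $\to$. Disjunction is defined in the usual way. Throughout, $\X$ stands for either $\DF$ or $\CC$.

\begin{defn}[Evaluations and $\TT$-validity]
An \emph{$\X$-evaluation} is a map $v$ from formulae to $\{0,\half,1\}$ such that $v(\neg A)=1-v(A)$, $v(A\wedge B)=\min(v(A),v(B))$, and
\[
v(A\to B)=\begin{cases}v(B)&\text{if $\X=\DF$ and $v(A)=1$, or $\X=\CC$ and $v(A)>0$,}\\ \half&\text{otherwise.}\end{cases}
\]
We write $\Gamma\models_{\X/\TT}\Delta$ if no $\X$-evaluation is nonzero on every member of $\Gamma$ and zero on every member of $\Delta$.
\end{defn}

ERS arrive at these logics through a trilemma and its resolution. Neither is needed below, but both have brief proofs. Given an inference and an evaluation, let $x$ be the least value of a premise ($1$ if there is none), and $y$ the value of the conclusion. A \emph{scheme} is a set of forbidden pairs $(x,y)$, and it validates the inferences for which no evaluation produces a forbidden pair. Thus $\mathsf{SS}$ forbids $x=1>y$, $\TT$ forbids $x>0=y$, $\mathsf{ST}$ forbids only $(1,0)$, $\mathsf{TS}$ forbids the pairs with $x>0$ and $y<1$, and $\mathsf{SS}\cap\TT$ forbids what either $\mathsf{SS}$ or $\TT$ does.

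\begin{fact}[Trilemma]
Over $\DF$-evaluations, any scheme that validates the Identity Law and Modus Ponens also validates the inference from $A\to B$ to $B\to A$.
\end{fact}

\begin{proof}
The law $p\to p$ produces $(1,1)$ and $(1,\half)$. The inference from $p$ and $p\to q$ to $q$ produces every $(x,y)$ with $x<1$: take $v(p)=x$ and $v(q)=y$. So at most $(1,0)$ is forbidden. But $v(A\to B)=1$ implies $v(A)=v(B)=1$, and hence $v(B\to A)=1$.
\end{proof}

For the resolution, take any conditional that has value $0$ exactly when its antecedent is nonzero and its consequent is $0$. This covers $\CC$ and all the other Jeffrey conditionals of ERS. Then ``$v(A\to B)>0$'' just means ``if $v(A)>0$, then $v(B)>0$''. Under $\TT$, this gives Identity, Modus Ponens and both directions of the Deduction Theorem, while $v(p)=0$, $v(q)=1$ refutes the inference from $p\to q$ to $q\to p$.

\section{Three-Sided Sequent Calculi}\label{S:seq}

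\subsection{The calculi}

A \emph{signed formula} $A^i$ is a formula $A$ together with a value $i\in\{0,\half,1\}$. It is \emph{true under $v$} if $v(A)=i$. A \emph{sequent} is any set of signed formulae, finite or infinite. In the notation of ERS, this is the triple $\Gamma\mid\Delta\mid\Sigma$ that lists the formulae signed $0$, $\half$ and $1$ respectively. As in their paper, commas denote unions.

\begin{defn}[Satisfaction]
An evaluation \emph{satisfies} a sequent if some member of the sequent is true under it. Otherwise it is a \emph{countermodel}.
\end{defn}

\begin{defn}[The calculus $\X/\TT\mathsf{m}$]
The axioms are the sequents $S,A^0,A^\half,A^1$. For each compound formula $C$, each value $i$ and each sequent $S$ there is a rule
\[
\frac{S,P_1\quad\cdots\quad S,P_k}{S,C^i}
\]
whose \emph{premise sets} $P_1,\dots,P_k$ are listed in Figure~\ref{fig:seq}. Derivations are finite trees built from axioms by these rules. We write $\Gamma\vdash_{\X/\TT\mathsf{m}}\Delta$ if $\Gamma\mid\Delta\mid\Delta$ is derivable.
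\end{defn}

\begin{figure}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
$C$ & $i=0$ & $i=\half$ & $i=1$\\
\midrule
$\neg A$ & $\{A^1\}$ & $\{A^\half\}$ & $\{A^0\}$\\[2pt]
$A\wedge B$ & $\{A^0,B^0\}$ & $\{A^\half,A^1\}$, $\{B^\half,B^1\}$, $\{A^\half,B^\half\}$ & $\{A^1\}$, $\{B^1\}$\\[2pt]
$A\to B$ ($\CC$) & $\{A^\half,A^1\}$, $\{B^0\}$ & $\{A^0,B^\half\}$ & $\{A^\half,A^1\}$, $\{B^1\}$\\[2pt]
$A\to B$ ($\DF$) & $\{A^1\}$, $\{B^0\}$ & $\{A^0,A^\half,B^\half\}$ & $\{A^1\}$, $\{B^1\}$\\
\bottomrule
\end{tabular}
\caption{Premise sets of the sequent rules.}\label{fig:seq}
\end{figure}

These are the rules of ERS, apart from the correction to $(A\wedge B)^\half$ explained in Section~\ref{S:misprint}. As an example, Modus Ponens corresponds to the sequent
\[
M=\{p_0^0,\ (p_0\to p_1)^0,\ p_1^\half,\ p_1^1\}.
\]
In $\CC/\TT\mathsf{m}$ it follows in one step from the axioms $M,p_0^\half,p_0^1$ and $M,p_1^0$.

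\subsection{Soundness and completeness}

Adding the same signed formulae to every node of a derivation yields a derivation. So every superset of a derivable sequent is derivable; we call this \emph{weakening}. The only other thing we need to know about the rules is that they transcribe the truth tables.

\begin{fact}\label{F:rules}
For compound $C$, the signed formula $C^i$ is true under an $\X$-evaluation $v$ if and only if each of its premise sets has a member true under $v$.
\end{fact}

\begin{proof}
Put $a=v(A)$ and $b=v(B)$, and compare with Figure~\ref{fig:seq}.
\begin{itemize}
\item[-] The negation has value $i$ iff $a=1-i$.
\item[-] The conjunction has value $0$ iff $a=0$ or $b=0$, and value $1$ iff $a=b=1$. It has value $\half$ iff $a\neq0$, $b\neq0$, and one of $a,b$ is $\half$.
\item[-] The $\CC$ conditional has value $i\in\{0,1\}$ iff $a\neq0$ and $b=i$. It has value $\half$ iff $a=0$ or $b=\half$.
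\item[-] The $\DF$ conditional has value $i\in\{0,1\}$ iff $a=1$ and $b=i$. It has value $\half$ iff $a\neq1$ or $b=\half$.\qedhere
\end{itemize}
\end{proof}

Soundness follows at once. Every evaluation satisfies the axioms. If it satisfies all premises of a rule, then it satisfies either $S$ or every $P_j$, and so it satisfies $S,C^i$.

\begin{thm}[Derivation or countermodel]\label{T:main}
For every sequent $S$, exactly one of the following holds: $S$ is derivable in $\X/\TT\mathsf{m}$, or some $\X$-evaluation is a countermodel to $S$.
\end{thm}

\begin{proof}
Soundness excludes that both hold. Suppose that $S$ is underivable. We define the values $v(p_n)$ together with underivable sequents $S=S_0\subseteq S_1\subseteq\cdots$. Given $S_n$, consider the list
\[
S_n\ \subseteq\ S_n\cup\{p_n^0\}\ \subseteq\ S_n\cup\{p_n^0,p_n^\half\}\ \subseteq\ S_n\cup\{p_n^0,p_n^\half,p_n^1\}.
\]
Its first entry is underivable and its last is an axiom. Let $S_{n+1}$ be the last underivable entry, and let $v(p_n)$ be the sign added at the next step. Thus
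\begin{equation}\label{E:atom}
S_{n+1},\,p_n^{v(p_n)}\ \text{ is derivable.}
\end{equation}
Extend $v$ to an $\X$-evaluation. We claim that, if the variables of $C$ are among $p_0,\dots,p_{n-1}$, then
\begin{equation}\label{E:all}
S_n,\,C^{v(C)}\ \text{ is derivable.}
\end{equation}
Fix $n$ and argue by induction on $C$. For a variable, use \eqref{E:atom} and weakening. For compound $C$, let $P$ be any premise set of $C^{v(C)}$. By Fact~\ref{F:rules}, $P$ contains $B^{v(B)}$ for some immediate subformula $B$ of $C$. So $S_n,P$ is derivable by the induction hypothesis and weakening. The rule for $C^{v(C)}$ now gives \eqref{E:all}.

If some $C^{v(C)}$ belonged to $S$, then for large $n$ the sequent in \eqref{E:all} would be $S_n$ itself, which is underivable. Hence $v$ is a countermodel to $S$.
\end{proof}

A countermodel to $\Gamma\mid\Delta\mid\Delta$ is precisely an evaluation that is nonzero on $\Gamma$ and zero on $\Delta$. We have therefore proved:

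\begin{prop}[Soundness and completeness]\label{P:complete}
For $\X=\DF$ and $\X=\CC$, and for arbitrary sets of formulae $\Gamma$ and $\Delta$,
\[
\Gamma\vdash_{\X/\TT\mathsf{m}}\Delta\quad\text{if and only if}\quad\Gamma\models_{\X/\TT}\Delta.
\]
\end{prop}

To see the construction at work, take the sequent $M$ again, this time in $\DF/\TT\mathsf{m}$, where it is underivable. Adding $p_0^0$ changes nothing. Adding $p_0^\half$ makes it derivable, by one application of the rule for $(p_0\to p_1)^0$. So $v(p_0)=\half$ and $S_1=M$. Next, adding $p_1^0$ gives an axiom, so $v(p_1)=0$. This is the familiar counterexample to Modus Ponens in $\DF/\TT$.

\subsection{The middle rule for conjunction}\label{S:misprint}

ERS print the premise sets of $(A\wedge B)^\half$ as
\[
\{A^\half,B^1\},\qquad\{B^\half,A^1\},\qquad\{A^\half,B^\half\}.
\]
This appears to be a misprint. Exchanging $A^1$ and $B^1$ gives the standard rule used above, and the printed rule is too weak for any completeness proof to succeed.

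\begin{fact}\label{F:misprint}
With the printed rule, neither calculus derives the valid inference from $p$ and $q$ to $p\wedge q$.
\end{fact}

\begin{proof}
The three printed sets all have a true member only when $v(A)=v(B)=\half$. So the printed calculi remain sound if we change the table for conjunction to give $0$ at $(\half,1)$ and $(1,\half)$. With that table, $v(p)=\half$, $v(q)=1$ is a countermodel to $p,q\mid p\wedge q\mid p\wedge q$.
\end{proof}

\section{Tableau Calculi}\label{S:tab}

The tableau calculi of ERS deal with finite sets of premises. Here the usual argument (Smullyan 1968; Carnielli 1987) is already short, and we include it without any claim to novelty.

A tableau starts from a finite set of signed formulae, its \emph{root}. A compound $C^i$ on a branch is treated by splitting the branch into the \emph{alternatives} of Figure~\ref{fig:tab}. A branch is \emph{closed} if it contains some formula with two different signs, and a tableau is closed if all its branches are. A tableau is \emph{completed} if every compound signed formula on an open branch has been treated on that branch. Finite completed tableaux exist, since only signed subformulae of the root occur and each need be treated just once per branch. For finite $\Gamma$, we write $\Gamma\vdash_{\X/\TT\mathsf{t}}A$ if the completed tableau is closed for every root that signs $A$ with $0$ and each member of $\Gamma$ with $\half$ or $1$.

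\begin{figure}[ht]
\centering\footnotesize
\begin{tabular}{llll}
\toprule
$C$ & $i=0$ & $i=\half$ & $i=1$\\
\midrule
$\neg A$ & $\{A^1\}$ & $\{A^\half\}$ & $\{A^0\}$\\[2pt]
$A\wedge B$ & $\{A^0\}$, $\{B^0\}$ & $\{A^1,B^\half\}$, $\{A^\half,B^\half\}$, $\{A^\half,B^1\}$ & $\{A^1,B^1\}$\\[2pt]
$A\to B$ ($\CC$) & $\{A^1,B^0\}$, $\{A^\half,B^0\}$ & $\{A^0\}$, $\{B^\half\}$ & $\{A^1,B^1\}$, $\{A^\half,B^1\}$\\[2pt]
$A\to B$ ($\DF$) & $\{A^1,B^0\}$ & $\{A^0\}$, $\{A^\half\}$, $\{B^\half\}$ & $\{A^1,B^1\}$\\
\bottomrule
\end{tabular}
\caption{Alternatives of the tableau rules.}\label{fig:tab}
\end{figure}

\begin{prop}[Soundness and completeness]
For finite $\Gamma$, we have $\Gamma\vdash_{\X/\TT\mathsf{t}}A$ if and only if $\Gamma\models_{\X/\TT}A$.
\end{prop}

\begin{proof}
By the conditions listed in the proof of Fact~\ref{F:rules}, $C^i$ is true iff all members of one of its alternatives are true. If $v$ makes the whole root true, we can therefore follow a branch of true signed formulae, and that branch is open. Conversely, take an open branch of a completed tableau. Put $v(p)=i$ if $p^i$ lies on it, and $v(p)=0$ if $p$ has no sign there. By induction on $C$, every $C^i$ on the branch is true under $v$. So a completed tableau is open iff some evaluation makes its whole root true. Apply this to each of the roots in the definition of $\vdash_{\X/\TT\mathsf{t}}$.
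\end{proof}

\section{Algebraic Semantics}\label{S:alg}

\begin{defn}[De Finetti algebras]
A \emph{de Finetti algebra} is a bounded distributive lattice with an order-reversing involution $-$ and an element $\mm=-\mm$, such that $a\sqcap-a\sqsubseteq b\sqcup-b$ for all $a,b$. It is also required to have a relative pseudocomplement $\rightarrowtail$ with $(a\rightarrowtail\mathbf{0})\sqcup(-a\rightarrowtail a)=\mathbf{1}$. An \emph{algebraic evaluation} interprets $\neg$ by $-$, $\wedge$ by $\sqcap$, and $\to$ by the operation $(\mm\sqcap-a)\sqcup(a\sqcap b)$.
\end{defn}

The chain $\mathbf{3}=\{0,\half,1\}$ is such an algebra, and its algebraic evaluations are exactly the $\DF$-evaluations. ERS designate only the two elements $\mm$ and $\mathbf{1}$. Read literally, this makes soundness fail: in the de Finetti algebra $\mathbf{3}\times\mathbf{3}$, if $e(p)=(1,\half)$, then the theorem $p\to p$ has the undesignated value $(1,\half)$. We designate instead the filter $\{a:\mm\sqsubseteq a\}$, which ERS also discuss. So $\Gamma\models_{\mathfrak{D}}A$ means that every evaluation $e$ in a de Finetti algebra with $\mm\sqsubseteq e(B)$ for all $B\in\Gamma$ has $\mm\sqsubseteq e(A)$. The completeness half of the next result holds on either reading.

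\begin{prop}[Algebraic soundness and completeness]
For arbitrary $\Gamma$, we have $\Gamma\vdash_{\DF/\TT\mathsf{m}}A$ if and only if $\Gamma\models_{\mathfrak{D}}A$.
\end{prop}

\begin{proof}
If $A$ is not derivable from $\Gamma$, Proposition~\ref{P:complete} gives a counterexample in $\mathbf{3}$. This proves completeness.

For soundness, let $e$ be a counterexample in some de Finetti algebra. We use the prime filter theorem: if $a\not\sqsubseteq b$ in a distributive lattice, then some prime filter contains $a$ and omits $b$ (Davey and Priestley 2002, Ch.~10). Choose a prime filter $F$ that contains $\mm$ and omits $e(A)$. For every $a$ we have $\mm=\mm\sqcap-\mm\sqsubseteq a\sqcup-a$, so $F$ contains $a$ or $-a$. Put $h(a)=1$ if it contains only $a$, $h(a)=0$ if it contains only $-a$, and $h(a)=\half$ if it contains both.\footnote{This is the standard map from a Kleene algebra to the three-element chain, and the idea goes back to Kalman (1958). For recent algebraic work on these logics, see Rivieccio (2025).}

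Then $h(\mm)=\half$ and $h(-a)=1-h(a)$. Moreover, $h(a)>0$ iff $a\in F$, and $h(a)=1$ iff $-a\notin F$. Since $F$ is a prime filter and $-(a\sqcap b)=-a\sqcup-b$, it follows that $h(a\sqcap b)=\min(h(a),h(b))$. Join and the conditional are definable from $\sqcap$, $-$ and $\mm$, so $h$ preserves them too. Thus $h\circ e$ is a $\DF$-evaluation that is nonzero on $\Gamma$ and zero on $A$. By Proposition~\ref{P:complete}, $A$ is not derivable from $\Gamma$.
\end{proof}

\section{Comparisons and Limits}\label{S:comp}

Any proof of Theorem~\ref{T:main} must check the rules against the tables. The methods differ in what they need beyond that check.

The proof of ERS builds a search tree by transfinite recursion and forms the union of an open branch. It shows by a separate induction that no formula lies on all three sides of that union, and then constructs a partial evaluation and extends it to a total one. The inversion method is shorter for finite sequents, where it needs a decreasing measure on sequents and an analysis of the atomic case. For the theorem at full strength, however, it must also prove compactness of the semantics.

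The closest relative of our proof is the method of maximal sets. Besides weakening, it has four steps:
\begin{enumerate}
\item show that every derivable sequent has a finite derivable subsequent;
\item use this to extend $S$ to a maximal underivable sequent, by Zorn's Lemma or by taking the union of a chain that runs through all signed formulae;
\item read off the values of the variables;
\item carry out an induction on formulae.
\end{enumerate}
Our proof keeps the last two steps and drops the first two. Choosing the values of the variables already supplies the little maximality that the induction uses, namely \eqref{E:atom}. No compound formula is ever added to $S$, and the union of the $S_n$ is never formed. Compactness becomes a consequence of the theorem: take a derivation of a valid sequent, and retain at each node only the finitely many signed formulae that are displayed in some axiom or rule application of the derivation.

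The ingredients have a long history. Claim \eqref{E:all} is a version of Kalm\'ar's (1935) lemma that a formula's value is provable from the values of its variables. Kalm\'ar then discharges the variables by reasoning by cases, which in a sequent calculus would require cut; we choose their values so that nothing has to be discharged. Adding an item when underivability survives is Lindenbaum's idea, and fixing one atom at a time is familiar from semantic trees for resolution (Kowalski and Hayes 1969). Our contribution is the combination that removes the limit step. We do not know of an earlier occurrence, though an argument this elementary may have been noticed before.

The proof has two limitations. It uses the countability of the set of variables, which ERS also assume. It also uses the fact that the value of a formula depends on finitely many variables, so it does not extend as it stands to quantifiers.

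\section{Summary and Perspectives}

The derivation-or-countermodel theorem for $\DF/\TT$ and $\CC/\TT$, for arbitrary sets of formulae and without cut, follows from weakening, the truth tables and a single induction. The particular tables enter only through Fact~\ref{F:rules}. The same proof therefore applies to any finite-valued propositional calculus of this form whose rules satisfy that fact, with one entry in the list for each added sign. In particular, it applies to the other Jeffrey conditionals and to Cooper's quasi-conjunction and quasi-disjunction, once their premise sets are read off their tables.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Baaz, M., C.~G. Ferm\"uller and R. Zach (1994). Elimination of cuts in first-order finite-valued logics. \emph{Journal of Information Processing and Cybernetics EIK} 29, 333--355.

B\'eziau, J.-Y. (2001). Sequents and bivaluations. \emph{Logique et Analyse} 44, 373--394.

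Cantwell, J. (2008). The logic of conditional negation. \emph{Notre Dame Journal of Formal Logic} 49, 245--260.

Carnielli, W.~A. (1987). Systematization of finite many-valued logics through the method of tableaux. \emph{Journal of Symbolic Logic} 52, 473--493.

Cooper, W.~S. (1968). The propositional logic of ordinary discourse. \emph{Inquiry} 11, 295--320.

Davey, B.~A. and H.~A. Priestley (2002). \emph{Introduction to Lattices and Order}, 2nd ed. Cambridge University Press.

de Finetti, B. (1936). La logique de la probabilit\'e. In \emph{Actes du congr\`es international de philosophie scientifique}, Vol.~4. Paris: Hermann.

\'Egr\'e, P., L. Rossi and J. Sprenger (2019). De Finettian logics of indicative conditionals. arXiv:1901.10266.

\'Egr\'e, P., L. Rossi and J. Sprenger (2021). De Finettian logics of indicative conditionals, Parts I and II. \emph{Journal of Philosophical Logic} 50, 187--213 and 215--247.

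Kalman, J.~A. (1958). Lattices with involution. \emph{Transactions of the American Mathematical Society} 87, 485--491.

Kalm\'ar, L. (1935). \"Uber die Axiomatisierbarkeit des Aussagenkalk\"uls. \emph{Acta Scientiarum Mathematicarum} 7, 222--243.

Kowalski, R. and P.~J. Hayes (1969). Semantic trees in automatic theorem-proving. \emph{Machine Intelligence} 4, 87--101.

Panti, G. (1995). Multi-valued logics. arXiv:math/9504202.

Ripley, D. (2012). Conservatively extending classical logic with transparent truth. \emph{Review of Symbolic Logic} 5, 354--378.

Rivieccio, U. (2025). The algebra of indicative conditionals. Conference abstract, LATD 2025.

Rousseau, G. (1967). Sequents in many valued logic I. \emph{Fundamenta Mathematicae} 60, 23--33.

Sch\"utte, K. (1956). Ein System des verkn\"upfenden Schliessens. \emph{Archiv f\"ur mathematische Logik und Grundlagenforschung} 2, 55--67.

Smullyan, R.~M. (1968). \emph{First-Order Logic}. Berlin: Springer.

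Trafford, J. (2014). Expanding the universe of universal logic. \emph{Theoria} 29, 325--343.

\endgroup
\end{document}
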